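\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\bM{\mathbb{M}}
\def\bB{\mathbb{B}}
\def\bR{\mathbb{R}}
\def\diag{\mathrm{diag}}
\def\Tr{\mathrm{Tr}\,}
\def\re{\mathrm{Re}\,}
\def\wlog{\prec_{w\!\log}}
\def\So{S_{\mathrm{odd}}}
\def\Se{S_{\mathrm{even}}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}

\begin{document}
\baselineskip=15pt

\title{Araki type inequalities without normality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small
{\bf Abstract.} We remove the normality assumption from the Araki type theorem of Bourin and Lee and find the optimal conclusion: {\it if $A$ is positive semidefinite, $X$ is any matrix, $p\ge1$ and $\Phi$ is a sub-unital positive linear map, then $|A\Phi(X)A|^p$ is weakly log-majorized by $\So+V\Se V^*$ for some unitary $V$, where $\So$ and $\Se$ are the parts of $S=\frac12A^p\Phi(|X|^p+|X^*|^p)A^p$ carried by its odd and even numbered eigenvalues.} For a normal matrix $X$ one may take $V=I$, which is the theorem of Bourin and Lee. In general every pair $(S,V)$ occurs with equality. We deduce the best bounds for all symmetric norms and for the products of the largest singular values, and we determine the trace inequalities which survive without any loss.
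}

\section{Log-majorization and normality}

Many inequalities for positive matrices pass to Hermitian and to normal matrices, and then stop. The reason is that a general matrix $X$ has two absolute values, $|X|$ and $|X^*|$, and neither of them controls $X$ alone. This article follows one classical inequality beyond that point.

Let $\bM_n^+$ be the positive semidefinite cone of the algebra $\bM_n$ of complex $n$-by-$n$ matrices. The eigenvalues of $S\in\bM_n^+$ are denoted by $\lambda_1(S)\ge\cdots\ge\lambda_n(S)$, and we put $\lambda_j(S)=0$ for $j>n$. For $S,T\in\bM_n^+$, the weak log-majorization $T\wlog S$ means that
$$
\prod_{j=1}^k\lambda_j(T)\le\prod_{j=1}^k\lambda_j(S),\qquad k=1,\ldots,n.
$$
Araki \cite{Araki} turned a trace inequality of Lieb and Thirring \cite{LT} into the relation $(ABA)^p\wlog A^pB^pA^p$, valid for $A,B\in\bM_n^+$ and $p\ge1$. Bourin and Lee \cite[Theorem 2.9]{BL} then proved that
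\begin{equation}\label{BL}
|A\Phi(N)A|^p\wlog A^p\Phi(|N|^p)A^p
\end{equation}
for every normal matrix $N$ and every positive linear map $\Phi$ which is sub-unital, that is, $\Phi(I)\le I$. For positive $N$, Hiai \cite{Hiai} obtained a version in which a second positive map acts on $A$.

If $N$ is replaced by an arbitrary matrix $X$, the natural substitute for the right side of \eqref{BL} is
\begin{equation}\label{defS}
S=A^p\,\Phi\left(\frac{|X|^p+|X^*|^p}{2}\right)A^p.
\end{equation}
When $\Phi$ is the identity map, Audenaert \cite[Theorem 3]{Aud} showed that $\Tr|AXA|^p\le\Tr S$. However, $|A\Phi(X)A|^p\wlog S$ is false: if $A=I$, $\Phi$ is the identity and $X$ is the matrix unit $E_{12}\in\bM_2$, the left side is a rank one projection while $S=I/2$. One can repair the relation by replacing $S$ with $2S$, as follows easily from \eqref{BL} and the Russo--Dye theorem. Sharp constants of this kind, for sums of matrices and symmetrized moduli, have been much studied lately; see \cite{Zhang}, \cite{BLhybrid}, \cite{Alakhrass}, \cite{AB} and the survey \cite{BZ}. But the factor $2$ is wasteful for the trace and for the determinant, and no constant describes what really happens.

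The right answer involves a splitting of $S$. Take an orthonormal basis with $Se_j=\lambda_j(S)e_j$ and write
$$
S=\So+\Se,\qquad \So=\sum_{j\ \mathrm{odd}}\lambda_j(S)e_je_j^*,\qquad \Se=\sum_{j\ \mathrm{even}}\lambda_j(S)e_je_j^*.
$$
Up to unitary congruence, these two matrices do not depend on the choice of the basis. Our main theorem says that the only effect of non-normality is to rotate one of them with respect to the other.

\begin{theorem}\label{main}
Let $A\in\bM_n^+$, $X\in\bM_m$ and $p\ge1$. Let $\Phi:\bM_m\to\bM_n$ be a sub-unital positive linear map and define $S$ by \eqref{defS}. Then, for some unitary $V\in\bM_n$,
\begin{equation}\label{eqmain}
|A\Phi(X)A|^p\wlog\So+V\Se V^*.
\end{equation}
If $X$ is normal, one may take $V=I$.
\end{theorem}

The last assertion is \eqref{BL}. In general nothing more can be said about $V$, since every right side in \eqref{eqmain} is attained, already with $A=I$ and the identity map.

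\begin{prop}\label{sharp}
Let $S\in\bM_n^+$, let $V\in\bM_n$ be unitary and let $p\ge1$. Then there exists $X\in\bM_n$ such that $(|X|^p+|X^*|^p)/2=S$ and $|X|^p$ is unitarily congruent to $\So+V\Se V^*$.
\end{prop}

Thus, if $g$ is any functional which is nondecreasing for $\wlog$, the largest value of $g(|A\Phi(X)A|^p)$ compatible with a given $S$ is exactly the largest value of $g(\So+V\Se V^*)$. The range of $p$ cannot be enlarged either. If $p<1$, $\Phi$ is the identity and $A,X$ are rank one projections with $0<c=\Tr AX<1$, then $S$ has rank one and \eqref{eqmain} would read $c^p\le c$.

We will prove a more general statement, in which $\Phi$ is not normalized and the two moduli of $X$ are replaced by the diagonal blocks of a positive matrix. Here $T^{\downarrow}=\diag(\lambda_1(T),\ldots,\lambda_n(T))$ and $T^0=I$.

\begin{theorem}\label{general}
Let $A\in\bM_n^+$, $p\ge1$, and let $\Phi:\bM_m\to\bM_n$ be a positive linear map. Suppose that $B,C,X\in\bM_m$ satisfy
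$$
\begin{pmatrix}B&X\\X^*&C\end{pmatrix}\ge0,\qquad\text{and set}\quad S=A^p\,\Phi\left(\frac{B^p+C^p}{2}\right)A^p.
$$
Then, for some unitary $V\in\bM_n$,
$$
|A\Phi(X)A|^p\wlog\big(\Phi(I)^{\downarrow}\big)^{p-1}\big(\So+V\Se V^*\big)^{\downarrow}.
$$
If $B=C$, one may take $V=I$.
\end{theorem}

Theorem \ref{main} is the case $B=|X^*|$, $C=|X|$, $\Phi(I)\le I$.

The proof of \eqref{BL} in \cite{BL} uses that a positive map is completely positive on the commutative algebra generated by $N$. This is no longer available, and we rely on three other tools. Ando's theorem on the numerical radius \cite{Ando} replaces complete positivity. A lemma of Fomin, Fulton, Li and Poon \cite{FFLP} on Horn's inequalities produces the odd and even parts. Complex interpolation then leads from $p=1$ to $p>1$. It was used for Araki type inequalities by Sutter, Berta and Tomamichel \cite{SBT} and by Hiai, K\"onig and Tomamichel \cite{HKT}, and for maps which are merely positive by M\"uller-Hermes and Reeb \cite{MHR}. The convexity of Horn's polytope is what allows a single $V$ to serve for all the inequalities in \eqref{eqmain}.

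Section 2 proves Proposition \ref{sharp} and draws explicit consequences of the two theorems. Section 3 contains the lemmas which settle the case $p=1$, and Theorem \ref{general} is proved in Section 4. Section 5 deals with operators on a Hilbert space.

\section{Araki type inequalities}

\subsection{With an arbitrary matrix}

In this subsection $A,X,\Phi,p$ and $S$ are as in Theorem \ref{main}, and $\lambda_j=\lambda_j(S)$. We use freely the standard facts on majorization and on symmetric (unitarily invariant) norms in \cite{Bhatia}. We begin with the extremal matrices.

\begin{proof}[Proof of Proposition \ref{sharp}]
Put $G=\So^{1/2}+V\Se^{1/2}$. Since $\So^{1/2}\Se^{1/2}=0$,
$$
GG^*=\So+V\Se V^*,\qquad G^*G=S+\So^{1/2}V\Se^{1/2}+\Se^{1/2}V^*\So^{1/2}.
$$
Conjugation by the Hermitian unitary $\Sigma=\sum_j(-1)^je_je_j^*$ fixes $S$ and changes the sign of the last two terms. Hence $G^*G+\Sigma G^*G\Sigma=2S$. The matrix $X=\Sigma(G^*G)^{1/p}$ satisfies $|X|^p=G^*G$ and $|X^*|^p=\Sigma G^*G\Sigma$, and $G^*G$ is unitarily congruent to $GG^*$.
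\end{proof}

Our first corollary gives the exact bound for each symmetric norm.

\begin{cor}\label{cornorm}
For every symmetric norm,
$$
\big\||A\Phi(X)A|^p\big\|\le\big\|\diag(\lambda_1+\lambda_2,\ \lambda_3+\lambda_4,\ \ldots,\ \lambda_{2n-1}+\lambda_{2n})\big\|.
$$
Equality can occur for each $S$.
\end{cor}

\begin{proof}
By Ky Fan's inequality, $\So+V\Se V^*$ is majorized by $\So^{\downarrow}+\Se^{\downarrow}$. The two matrices are unitarily congruent for a suitable $V$. Apply Theorem \ref{main} and Proposition \ref{sharp}.
\end{proof}

For products of singular values, the eigenvalues of $S$ are paired differently.

\begin{cor}\label{corprod}
For $k=1,\ldots,n$,
$$
\prod_{j=1}^k\lambda_j\big(|A\Phi(X)A|^p\big)\le\prod_{j=1}^k(\lambda_j+\lambda_{2k+1-j})\le2^{\min\{k,n-k\}}\prod_{j=1}^k\lambda_j.
$$
Equality can occur in the first inequality for each $S$ and each $k$.
\end{cor}

\begin{proof}
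Let $M=\So+V\Se V^*$. Let $P,Q\in\bM_k^+$ be the compressions of $\So$ and $V\Se V^*$ to a subspace spanned by eigenvectors of $M$ for its $k$ largest eigenvalues. Then $\lambda_j(P)\le\lambda_{2j-1}$ and $\lambda_j(Q)\le\lambda_{2j}$. Fiedler's inequality \cite{Fiedler}, $\det(P+Q)\le\prod_{j}(\lambda_j(P)+\lambda_{k+1-j}(Q))$, gives
$$
\prod_{j=1}^k\lambda_j(M)=\det(P+Q)\le\prod_{j=1}^k(\lambda_{2j-1}+\lambda_{2k+2-2j})=\prod_{j=1}^k(\lambda_j+\lambda_{2k+1-j}).
$$
With Theorem \ref{main}, this proves the first inequality. The second one holds because $\lambda_{2k+1-j}\le\lambda_j$, and $2k+1-j\le n$ for only $\min\{k,n-k\}$ indices $j\le k$.

Now choose $V$ such that $\So$ and $V\Se V^*$ are diagonal in a common basis, with entries $\lambda_{2j-1}$ and $\lambda_{2k+2-2j}$ in position $j\le k$. Then equality holds in the above display, and Proposition \ref{sharp} completes the proof.
\end{proof}

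In particular $|A\Phi(X)A|^p\wlog2S$, while no constant is needed for the determinant. The next result lists all the trace inequalities in which $X$ behaves as if it were normal.

\begin{cor}\label{cortrace}
Fix $p\ge1$ and a continuous function $f:[0,\infty)\to\bR$. The inequality
\begin{equation}\label{eqtrace}
\Tr f\big(|A\Phi(X)A|^p\big)\le\Tr f(S)
\end{equation}
holds for all $A,X,\Phi$, of all sizes, if and only if $f$ is nondecreasing and concave, and $t\mapsto f(e^t)$ is convex.
\end{cor}

\begin{proof}
Assume the three conditions and let $M$ be the right side of \eqref{eqmain}. The first and third conditions give $\Tr f(|A\Phi(X)A|^p)\le\Tr f(M)$. By Proposition \ref{sharp}, $S$ is the average of two unitary conjugates of $M$, so the concavity of $f$ gives $\Tr f(M)\le\Tr f(S)$.

Conversely, assume \eqref{eqtrace} and let $a,b>0$. Take $n=1$, $A=1$, $X=b^{1/p}\diag(1,-1)$ and $\Phi(Y)=\tau y_{11}+(1-\tau)y_{22}$ with $0\le\tau\le1$. We get $f(|2\tau-1|^pb)\le f(b)$, so $f$ is nondecreasing. Next let $\Phi$ be the identity on $\bM_2$. The two choices
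$$
A=I,\quad X=\begin{pmatrix}0&a^{1/p}\\b^{1/p}&0\end{pmatrix}\qquad\text{and}\qquad A=\begin{pmatrix}a&0\\0&b\end{pmatrix}^{1/(2p)},\quad X=\begin{pmatrix}0&1\\1&0\end{pmatrix}
$$
give $f(a)+f(b)\le2f((a+b)/2)$ and $2f(\sqrt{ab})\le f(a)+f(b)$, respectively.
\end{proof}

Examples are $\log(1+t)$ and $t^r$, $0<r\le1$. For all powers we obtain the following.

\begin{cor}\label{corschatten}
For every $r>0$,
$$
\Tr|A\Phi(X)A|^{pr}\le\max\{1,2^{r-1}\}\,\Tr S^r,
$$
and the constant is optimal if $n\ge2$.
\end{cor}

\begin{proof}
Use Corollary \ref{cortrace} for $r\le1$, and Corollary \ref{cornorm} with $(a+b)^r\le2^{r-1}(a^r+b^r)$ for $r\ge1$. With $A=I$ and the identity map, equality holds for $X=I$ in the first case and for $X=E_{12}$ in the second.
\end{proof}

The case $r=1$ extends Audenaert's inequality to all sub-unital positive maps. (The arXiv version of \cite[Theorem 3]{Aud} is stated with the constant $1$ for all Schatten norms. The example $X=E_{12}$ shows that a constant is necessary for $r>1$.)

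The choice $V=I$ in Theorem \ref{main} characterizes normality. Indeed, if $|X|^p\wlog(|X|^p+|X^*|^p)/2$, then the parallelogram law for the Hilbert--Schmidt norm forces $|X|=|X^*|$. For matrices which are close to normal, the case $B=C$ of Theorem \ref{general} provides a useful complement.

\begin{cor}\label{cordom}
If $D\ge|X|^p$ and $D\ge|X^*|^p$, then $|A\Phi(X)A|^p\wlog A^p\Phi(D)A^p$. In particular,
$$
|A\Phi(X)A|^p\wlog S+\tfrac12A^p\Phi\big(\big||X|^p-|X^*|^p\big|\big)A^p.
$$
\end{cor}

\begin{proof}
By the L\"owner--Heinz inequality, $D^{1/p}$ dominates $|X|$ and $|X^*|$, so we may take $B=C=D^{1/p}$. For the second relation, let $2D=|X|^p+|X^*|^p+||X|^p-|X^*|^p|$.
\end{proof}

For a $2$-positive map, $\Phi(X)$ is the off-diagonal block of a positive matrix with diagonal blocks $\Phi(|X^*|)$ and $\Phi(|X|)$. For a positive map this fails. Consider the unital positive map $\Phi:\bM_4\to\bM_2$ and the matrix $X$ given by
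$$
\Phi\begin{pmatrix}Y&*\\ *&Z\end{pmatrix}=\frac{Y+Z^{\mathsf T}}{2},\qquad X=E_{12}\oplus E_{21}.
$$
Then $\Phi(X)=E_{12}$, although $\Phi(|X|^p)=\Phi(|X^*|^p)=I/2$. So $V$ is needed in \eqref{eqmain} even when the two moduli have the same image.

\subsection{With two maps, sums and Schur products}

The weight $A$ may also be placed under a positive map. For $X\ge0$ and $V=I$, the next corollary is due to Hiai \cite{Hiai}.

\begin{cor}\label{cortwo}
Let $\Psi:\bM_l\to\bM_n$ and $\Phi:\bM_m\to\bM_n$ be positive linear maps such that $\Psi(I)\Phi(I)$ has spectral radius at most one. Let $A\in\bM_l^+$, $X\in\bM_m$, $p\ge1$, and
$$
S=\Psi(A^p)^{1/2}\,\Phi\left(\frac{|X|^p+|X^*|^p}{2}\right)\Psi(A^p)^{1/2}.
$$
Then, for some unitary $V\in\bM_n$, which may be taken equal to $I$ if $X$ is normal,
$$
\big|\Psi(A)^{1/2}\Phi(X)\Psi(A)^{1/2}\big|^p\wlog\So+V\Se V^*.
$$
\end{cor}

\begin{proof}
Write $A=\sum_{i=1}^la_iE_i$ with rank one projections $E_i$ of sum $I$. Let $\tilde A=\bigoplus_ia_iI_n$ and let $R$ be the block column with entries $\Psi(E_i)^{1/2}$. Then $R^*R=\Psi(I)$, so the positive map $\tilde\Phi=R\Phi(\cdot)R^*$ is sub-unital. For $q>0$ we have $R^*\tilde A^qR=\Psi(A^q)$, hence $\tilde A^{q/2}R=W_q\Psi(A^q)^{1/2}$ for some isometry $W_q$.

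Apply Theorem \ref{main} to $\tilde A^{1/2}$, $X$ and $\tilde\Phi$. Up to additional zero eigenvalues, the left side of \eqref{eqmain} is the desired one, and the matrix \eqref{defS} is $W_pSW_p^*$. The two summands on the right side of \eqref{eqmain} have ranks adding up to at most $n$. They are therefore supported on a common $n$-dimensional subspace, on which they are unitarily congruent to $\So$ and $\Se$.
\end{proof}

The next two corollaries remove the normality assumptions from \cite[Corollaries 2.10 and 2.14]{BL}.

\begin{cor}\label{corsum}
Let $A\in\bM_n^+$, $X_1,\ldots,X_m\in\bM_n$ and $p\ge1$. Then, for some unitary $V$,
$$
\Big|A\Big(\sum_{k=1}^mX_k\Big)A\Big|^p\wlog\So+V\Se V^*,\qquad S=m^{p-1}A^p\Big(\sum_{k=1}^m\frac{|X_k|^p+|X_k^*|^p}{2}\Big)A^p.
$$
\end{cor}

\begin{proof}
In Theorem \ref{main}, let $X=X_1\oplus\cdots\oplus X_m$ and let $\Phi$ be the average of the $m$ diagonal blocks. Then multiply by $m^p$.
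\end{proof}

For $A=I$ and $p=1$, this compares a sum of matrices with the sum of their symmetric moduli. Norm inequalities for that problem were obtained by Zhang \cite{Zhang}.

\begin{cor}\label{corschur}
Let $A\in\bM_n^+$, $X,Y\in\bM_n$ and $p\ge1$, and let $\circ$ be the Schur product. Then, for some unitary $V$,
$$
|A(X\circ Y)A|^p\wlog\So+V\Se V^*,\qquad S=A^p\,\frac{|X|^p\circ|Y|^p+|X^*|^p\circ|Y^*|^p}{2}\,A^p.
$$
\end{cor}

\begin{proof}
Apply Theorem \ref{main} to $X\otimes Y$ and to the compression which sends $X\otimes Y$ to $X\circ Y$.
\end{proof}

\section{Odd and even eigenvalues}

For $T\in\bM_n$ and $k=1,\ldots,n$, let
$$
g_k(T)=\Big\{\prod_{j=1}^k\lambda_j(|T|)\Big\}^{1/k}.
$$
If $P,Q\in\bM_n^+$ and $K$ is a contraction, Horn's multiplicative inequality for singular values gives
\begin{equation}\label{hornprod}
g_k(P^{1/2}KQ^{1/2})\le\{g_k(P)g_k(Q)\}^{1/2}.
\end{equation}
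Recall also that a block matrix with diagonal blocks $P,Q\ge0$ is positive if and only if its upper right block has the form $P^{1/2}KQ^{1/2}$ with a contraction $K$.

The first lemma is known, see \cite{BLRD}. We include its short proof.

\begin{lemma}\label{lemRD}
Let $\Psi:\bM_m\to\bM_n$ be a positive linear map, let $B\in\bM_m^+$ and let $K\in\bM_m$ be a contraction. Then $|\Psi(B^{1/2}KB^{1/2})|\wlog\Psi(B)$.
\end{lemma}

\begin{proof}
Let $R=\Psi(B)+\varepsilon I$ with $\varepsilon>0$. The map $Y\mapsto R^{-1/2}\Psi(B^{1/2}YB^{1/2})R^{-1/2}$ is positive and sub-unital, hence contractive by the Russo--Dye theorem \cite[Corollary 2.9]{Paulsen}. So $\Psi(B^{1/2}KB^{1/2})=R^{1/2}LR^{1/2}$ for some contraction $L$. Use \eqref{hornprod} and let $\varepsilon\to0$.
\end{proof}

We need two results on eigenvalues of sums. To a set $\cI=\{i_1<\cdots<i_r\}$ of positive integers associate the partition $\pi(\cI)=(i_r-r,\ldots,i_1-1)$. Let $\mathrm{LR}_r^n$ be the set of triples $(\cI,\cJ,\cK)$ of $r$-element subsets of $\{1,\ldots,n\}$ for which the Littlewood--Richardson coefficient $c_{\pi(\cI)\,\pi(\cJ)}^{\pi(\cK)}$ is positive.

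\medskip\noindent
{\bf (H)} (Klyachko \cite{Klyachko}, Knutson and Tao \cite{KT}; see \cite[Proposition 2.1]{FFLP}.) {\it Three nonincreasing vectors $a,b,c\in\bR^n$ are the eigenvalue lists of Hermitian matrices $P$, $Q$ and $P+Q$ if and only if $\sum_kc_k=\sum_ia_i+\sum_jb_j$ and
$$
\sum_{k\in\cK}c_k\le\sum_{i\in\cI}a_i+\sum_{j\in\cJ}b_j\qquad\text{for all }r<n\text{ and }(\cI,\cJ,\cK)\in\mathrm{LR}_r^n.
$$}

\noindent
{\bf (F)} (Fomin, Fulton, Li and Poon \cite[Lemma 1.18]{FFLP}.) {\it If $(\cI,\cJ,\cK)\in\mathrm{LR}_r^n$, then $(\cF,\cF,\cG)\in\mathrm{LR}_{2r}^{2n}$, where
$$
\cF=\{2i-1:i\in\cI\}\cup\{2j:j\in\cJ\},\qquad\cG=\{2k-1:k\in\cK\}\cup\{2k:k\in\cK\}.
$$}

For $S\in\bM_n^+$, let $\cH(S)\subset[0,\infty)^n$ be the set of the nonincreasing eigenvalue lists of the matrices $\So+V\Se V^*$, with $V$ unitary. By (H), a nonincreasing vector $\mu\in\bR^n$ belongs to $\cH(S)$ if and only if $\sum_k\mu_k=\Tr S$ and
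\begin{equation}\label{polytope}
\sum_{k\in\cK}\mu_k\le\sum_{i\in\cI}\lambda_{2i-1}(S)+\sum_{j\in\cJ}\lambda_{2j}(S)
\end{equation}
for all $r<n$ and $(\cI,\cJ,\cK)\in\mathrm{LR}_r^n$. In particular, $\cH(S)$ is compact and convex.

The way in which (F) is used in the next lemma comes from \cite{FFLP}; see also Chenciner and Jim\'enez-P\'erez \cite[Corollary 9]{CJ}.

\begin{lemma}\label{lempair}
Let $P,Q\in\bM_n^+$ and $S=(P+Q)/2$. Let $\nu_1\ge\cdots\ge\nu_{2n}$ be the eigenvalues of $P\oplus Q$. Then the vector with entries $\mu_k=(\nu_{2k-1}+\nu_{2k})/2$ belongs to $\cH(S)$.
\end{lemma}

\begin{proof}
Let $G=\begin{pmatrix}P^{1/2}&Q^{1/2}\end{pmatrix}$ and $W=G^*G/2\in\bM_{2n}^+$. Since $GG^*/2=S$, the eigenvalues of $W$ are $\lambda_1(S),\ldots,\lambda_{2n}(S)$. With $\Sigma=I\oplus(-I)$ we have
$$
W+\Sigma W\Sigma=P\oplus Q.
$$
Let $r<n$ and $(\cI,\cJ,\cK)\in\mathrm{LR}_r^n$. By (F), we may apply to this sum the inequality of (H) indexed by $(\cF,\cF,\cG)$. It reads
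$$
\sum_{k\in\cK}(\nu_{2k-1}+\nu_{2k})\le2\Big(\sum_{i\in\cI}\lambda_{2i-1}(S)+\sum_{j\in\cJ}\lambda_{2j}(S)\Big),
$$
which is \eqref{polytope}. Finally, $\mu$ is nonincreasing and its sum is $\Tr S$.
\end{proof}

Taking $P=|Z|$ and $Q=|Z^*|$, and recalling Proposition \ref{sharp}, we see that $\cH(S)$ is exactly the set of singular value lists of the matrices $Z$ such that $(|Z|+|Z^*|)/2=S$. We come to the key lemma.

\begin{lemma}\label{lemkey}
Let $T\in\bM_n$ and $S\in\bM_n^+$ satisfy $\re(\zeta T)\le S$ for all complex numbers $\zeta$ of modulus one. Then there exists $\mu\in\cH(S)$ such that
$$
g_k(T)\le(\mu_1\cdots\mu_k)^{1/k},\qquad k=1,\ldots,n.
$$
\end{lemma}

\begin{proof}
Ando's theorem \cite{Ando} states that if $Z\in\bM_n$ has numerical radius at most one, then
$$
\begin{pmatrix}I+H&Z\\Z^*&I-H\end{pmatrix}\ge0
$$
for some Hermitian matrix $H$. It applies to $Z=R^{-1/2}TR^{-1/2}$, where $R=S+\varepsilon I$ and $\varepsilon>0$. A congruence by $R^{1/2}\oplus R^{1/2}$ yields a positive block matrix with off-diagonal block $T$, whose diagonal blocks add up to $2R$. These blocks stay bounded as $\varepsilon\to0$. Passing to a subsequence, we find $P,Q\in\bM_n^+$ such that
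$$
\begin{pmatrix}P&T\\T^*&Q\end{pmatrix}\ge0,\qquad P+Q=2S.
$$
Let $\nu$ and $\mu$ be as in Lemma \ref{lempair}. By \eqref{hornprod} and the arithmetic-geometric mean inequality,
$$
g_k(T)^k\le\prod_{j=1}^k\{\lambda_j(P)\lambda_j(Q)\}^{1/2}\le\prod_{j=1}^{2k}\nu_j^{1/2}\le\prod_{j=1}^k\mu_j.
$$
\end{proof}

\section{Proof of Theorem \ref{general}}

We use Hirschman's form of the three lines theorem \cite{Hirschman}, see also \cite[Section 3]{SBT}. For $0<\theta<1$, consider the probability density on $\bR$
$$
\beta_\theta(t)=\frac{\sin\pi\theta}{2\theta(\cosh\pi t+\cos\pi\theta)}.
$$
If $f$ is an entire function which is bounded on the strip $0\le\re z\le1$, then, with the convention $\log0=-\infty$,
\begin{equation}\label{hirschman}
\log|f(\theta)|\le(1-\theta)\int_{\bR}\log|f(it)|\,\beta_{1-\theta}(t)\,dt+\theta\int_{\bR}\log|f(1+it)|\,\beta_\theta(t)\,dt.
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
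We must find $\mu\in\cH(S)$, equal to the eigenvalue list of $S$ when $B=C$, such that
\begin{equation}\label{goal}
g_k(A\Phi(X)A)^p\le g_k(\Phi(I))^{p-1}(\mu_1\cdots\mu_k)^{1/k},\qquad k=1,\ldots,n.
\end{equation}
We may assume that $A,B,C$ are invertible. Indeed, adding $\varepsilon I$ to each of them preserves the hypothesis. As $\varepsilon\to0$, the corresponding matrices $S_\varepsilon$ converge to $S$, and a subsequence of the vectors $\mu_\varepsilon\in\cH(S_\varepsilon)$ converges. Its limit belongs to $\cH(S)$ by \eqref{polytope}, and it satisfies \eqref{goal}.

Write $X=B^{1/2}KC^{1/2}$ with a contraction $K$, and define
$$
F(z)=A^{pz}\,\Phi\big(B^{pz/2}KC^{pz/2}\big)\,A^{pz}.
$$
This function is entire and bounded on the strip $0\le\re z\le1$, and $F(1/p)=A\Phi(X)A$. For real $t$, the matrix $A^{ipt}$ is unitary and $K_t=B^{ipt/2}KC^{ipt/2}$ is a contraction.

On the left edge of the strip, $F(it)$ has the same singular values as $\Phi(K_t)$. Lemma \ref{lemRD} gives
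\begin{equation}\label{left}
g_k(F(it))\le g_k(\Phi(I)).
\end{equation}

On the right edge, $F(1+it)$ has the same singular values as
$$
T_t=A^p\,\Phi\big(B^{p/2}K_tC^{p/2}\big)A^p.
$$
For $|\zeta|=1$ we have
$$
2\,\re\big(\zeta B^{p/2}K_tC^{p/2}\big)\le B^p+C^{p/2}K_t^*K_tC^{p/2}\le B^p+C^p.
$$
Since $A^p\Phi(\cdot)A^p$ is a positive map, it follows that $\re(\zeta T_t)\le S$. By Lemma \ref{lemkey}, the vector $y(t)=(g_1(T_t),\ldots,g_n(T_t))$ belongs to the set
$$
\Gamma=\big\{y\in[0,\infty)^n:\ \text{for some }\mu\in\cH(S),\ y_k\le(\mu_1\cdots\mu_k)^{1/k}\text{ for all }k\big\}.
$$
When $B=C$, we replace $\cH(S)$ in this definition by the single point $(\lambda_j(S))_{j=1}^n$. We then still have $y(t)\in\Gamma$, by Lemma \ref{lemRD} applied to the map $A^p\Phi(\cdot)A^p$ and to $B^p$. If $p=1$, the relation $y(0)\in\Gamma$ is \eqref{goal}. From now on let $p>1$ and $\theta=1/p$.

The set $\Gamma$ is compact and convex, because $\cH(S)$ is compact and convex and geometric means are continuous and concave on $[0,\infty)^n$. As $y(t)$ is continuous, the average
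$$
\bar y=\int_{\bR}y(t)\,\beta_\theta(t)\,dt
$$
also belongs to $\Gamma$. Hence there is one vector $\mu\in\cH(S)$, the eigenvalue list of $S$ if $B=C$, such that $\bar y_k\le(\mu_1\cdots\mu_k)^{1/k}$ for all $k$.

Fix $k$. For any $T\in\bM_n$, the number $g_k(T)^k$ is the maximum of $|\det U^*TW|$ over all $n$-by-$k$ isometries $U,W$. Choose $U,W$ attaining the maximum for $T=F(\theta)$, and set $f(z)=\det U^*F(z)W$. Then $|f(z)|\le g_k(F(z))^k$ for all $z$, with equality at $z=\theta$. By \eqref{hirschman}, \eqref{left} and Jensen's inequality,
\begin{align*}
\log g_k(F(\theta))&\le(1-\theta)\log g_k(\Phi(I))+\theta\int_{\bR}\log g_k(T_t)\,\beta_\theta(t)\,dt\\
&\le(1-\theta)\log g_k(\Phi(I))+\theta\log\bar y_k.
\end{align*}
Multiplying by $p$ and exponentiating, we obtain \eqref{goal}.
\end{proof}

For $p=1$, the proof of Lemma \ref{lemkey} gives more than a relation between eigenvalues. It provides $P,Q\ge0$, independent of $A$, such that
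$$
P+Q=\Phi(|X|^p+|X^*|^p)\qquad\text{and}\qquad\begin{pmatrix}P^{1/p}&\Phi(X)\\\Phi(X)^*&Q^{1/p}\end{pmatrix}\ge0.
$$
We do not know whether such a pair exists for every $p>1$ and every sub-unital positive map. The interpolation argument avoids this question.

\section{Hilbert space operators}

Let $\bB$ be the algebra of bounded operators on a separable, infinite dimensional Hilbert space. For positive compact operators, $T\wlog S$ is defined as before, with all $k\ge1$. The rotation by $V$ is now more conveniently expressed by an off-diagonal block. Moreover, \eqref{BL} holds unchanged for hyponormal operators, that is, when $XX^*\le X^*X$.

\begin{theorem}\label{hilbert}
Let $A\in\bB$ be positive and compact, let $X\in\bB$ and $p\ge1$, and let $\Phi:\bB\to\bB$ be a sub-unital positive linear map. Define $S$ by \eqref{defS}, and let $D_1=\diag(\lambda_{2j-1}(S))$ and $D_2=\diag(\lambda_{2j}(S))$ act on $\ell^2$. Then, for some contraction $K$ on $\ell^2$,
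$$
|A\Phi(X)A|^p\wlog\begin{pmatrix}D_1&D_1^{1/2}KD_2^{1/2}\\D_2^{1/2}K^*D_1^{1/2}&D_2\end{pmatrix}.
$$
If $X$ is hyponormal, then $|A\Phi(X)A|^p\wlog A^p\Phi(|X|^p)A^p$.
\end{theorem}

\begin{proof}
Lemma \ref{lemRD} and Section 4 do not use that the domain of the map is finite dimensional: the Russo--Dye theorem and the factorization $X=B^{1/2}KC^{1/2}$ hold in $\bB$, and positive maps are bounded. So Theorem \ref{general} is valid for positive maps from $\bB$ to $\bM_n$.

Let $E_n$ be the projection onto the first $n$ vectors of an orthonormal basis of eigenvectors of $A$. Apply Theorem \ref{general} to $AE_n$ and to the map $E_n\Phi(\cdot)E_n$, with $B=|X^*|$ and $C=|X|$. The matrices involved are $E_nA\Phi(X)AE_n$ and $S_n=E_nSE_n$. By compactness, they converge in norm to $A\Phi(X)A$ and $S$. Define $D_{1,n}$ and $D_{2,n}$ from $S_n$ as $D_1$ and $D_2$ are defined from $S$. Then $D_{i,n}\to D_i$ in norm.

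The matrix $(S_n)_{\mathrm{odd}}+V(S_n)_{\mathrm{even}}V^*$ has the same nonzero eigenvalues as $G_nG_n^*$, where $G_n=\begin{pmatrix}D_{1,n}^{1/2}&K_nD_{2,n}^{1/2}\end{pmatrix}$ and $K_n$ is an $n$-by-$n$ unitary matrix completed by zeros. Hence
$$
|E_nA\Phi(X)AE_n|^p\wlog G_n^*G_n.
$$
Along a subsequence, $K_n$ converges weakly to a contraction $K$. Since $D_1$ and $D_2$ are compact, $G_n^*G_n$ then converges in norm to the block operator in the statement. This proves the first assertion.

If $X$ is hyponormal, then $|X^*|\le|X|$. We may thus take $B=C=|X|$ and $V=I$ in Theorem \ref{general}, and let $n\to\infty$.
\end{proof}

\end{document}
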